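\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\oM}{\overline M}
\DeclareMathOperator{\dive}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Large solutions of the compressible Navier--Stokes system]
{Global large solutions to the compressible Navier--Stokes system
in the whole space with one fast variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
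We construct global smooth solutions of the barotropic compressible
Navier--Stokes system in $\R^3$, and in every $\R^d$ with $d\ge2$, from
large data which vary slowly in all directions but one. The viscosities
are constant and the pressure is any increasing function of the density.
The velocity, the variation of the density and the energy may be
arbitrarily large. The profile of the data is only asked to carry little
net mass and momentum along each line in the fast direction. The main
ingredient concerns the one-dimensional system on the line. We show that
its solutions decay in $L^2$ at the linear rate $t^{-1/4}$, whatever the
size of the data, with an asymptotic constant controlled by the total mass
and momentum.
\end{abstract}
\maketitle

\section{Introduction}

This paper is devoted to global smooth solutions with large data of the
compressible Navier--Stokes system
\begin{equation}\label{CNS}
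\left\{\begin{array}{l}
\p_t\rho+\dive(\rho u)=0,\qquad t>0,\ \text{in }\R^d,\ d\ge2,\\
\p_t(\rho u)+\dive(\rho u\otimes u)-\mu\Delta u
-(\mu+\lambda)\na\dive u+\na P(\rho)=0,\\
(\rho,u)\to(1,0)\quad\text{at infinity}.
\end{array}\right.
\end{equation}
The unknowns are the density $\rho$ and the velocity $u$. The viscosities
are constants with $\mu>0$ and $\nu:=2\mu+\lambda>0$. The pressure $P$ is
smooth on $]0,\infty[$ and $P'>0$. After a change of units we may assume
that $P'(1)=1$.

In one space dimension, smooth solutions away from vacuum are global by
the works of Ya.~Kanel' \cite{Kan} and of A.~Kazhikhov and V.~Shelukhin
\cite{KS}. In three dimensions large solutions may blow up \cite{MRRS},
and global existence has been obtained
\begin{itemize}
\item for data close to equilibrium, in Sobolev spaces by A.~Matsumura and
T.~Nishida \cite{MN} and in critical spaces by R.~Danchin \cite{D};
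\item for data of small energy, by X.~Huang, J.~Li and Z.~Xin \cite{HLX};
\item for certain large velocities when the density is close to a
constant, see for instance \cite{FZZ}.
\end{itemize}
Other results on large data put conditions on the bulk viscosity, which
has to be large \cite{DM} or, in two dimensions, to grow with the density
\cite{VK}.

For incompressible fluids, slow variation is a further source of large
solutions. J.-Y.~Chemin and I.~Gallagher \cite{CG} proved that
three-dimensional data which vary slowly in one direction generate global
solutions. J.-Y.~Chemin, M.~Paicu and P.~Zhang \cite{CPZ} treated fluids
with variable density. In both papers the solution is compared with a
family of two-dimensional flows indexed by the slow variable, and the
error is measured in norms which distinguish the fast variables from the
slow one. Both papers assume that the profile belongs to $\dot H^{-1}$ in
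the fast variables, which makes this family decay.

Y.~Lu and P.~Zhang \cite{LZ} carried the idea over to \eqref{CNS} in two
dimensions, with a periodic fast variable. The one-dimensional flows then
converge to equilibrium exponentially. As far as we know, there is no such
result in the whole space. The difficulty is that on the line the
one-dimensional flows decay at best like $t^{-1/4}$ in $L^2$, and that the
quadratic terms are critical at this rate. To our knowledge this decay is
known only for small data, see S.~Kawashima \cite{Kaw} and T.-P.~Liu and
Y.~Zeng \cite{LiZe}. Our purpose is to prove it for large data and to
deduce global existence in $\R^d$.

We write the points of $\R^d$ as $(x,x')\in\R\times\R^{d-1}$ and consider
data of the form
\begin{equation}\label{data}
(\rho,u)|_{t=0}=(\rho_0,u_0)(x,\e x').
\end{equation}
In the variables $x$ and $y=\e x'$, the system becomes
\begin{equation}\label{Se}
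\left\{\begin{array}{l}
\p_t\rho+\dive_\e(\rho u)=0,\\
\p_t(\rho u)+\dive_\e(\rho u\otimes u)-\cA_\e u+\na_\e P(\rho)=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{array}\right.
\end{equation}
where $\na_\e=(\p_x,\e\na_y)$ and
$\cA_\e=\mu\Delta_\e+(\mu+\lambda)\na_\e\dive_\e$. For $\e=0$ the variable
$y$ is a parameter. Setting $u=(v,w)\in\R\times\R^{d-1}$, we then find
\begin{equation}\label{1D}
\left\{\begin{array}{l}
\rho_t+(\rho v)_x=0,\\
(\rho v)_t+(\rho v^2+P(\rho))_x=\nu v_{xx},\\
(\rho w)_t+(\rho vw)_x=\mu w_{xx}.
\end{array}\right.
\end{equation}

\noindent{\bf Notations.} We let $N$ be the smallest integer greater than
$2+d/2$, and we set
\[
a=\rho-1,\qquad U=(a,u),\qquad V=(a,\rho u),\qquad
\fm=\int_\R V_0\,dx .
\]
The vector $\fm\in\R^{1+d}$ is the net mass and momentum on a line. It
depends on $y$ if the data do.

\begin{defi}
A solution on $[0,T^*[$ is called smooth if $\rho>0$ and if $U$ is
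continuous in time with values in $H^n$ for every $n$.
\end{defi}

We use the classical local theory \cite{VH,MN} in the following form. For
\eqref{Se} with $\e>0$, and for \eqref{1D}, data with $\rho_0>0$ and $U_0$
in every $H^n$ generate a unique maximal smooth solution. Its lifespan is
infinite if $\|U\|_{H^N}$ and $\|\rho^{-1}\|_{L^\infty}$ remain bounded.

We begin with the one-dimensional result, in which nothing is assumed to
be small.

\begin{thm}\label{th1}
There is a nondecreasing function $\mathcal C$, depending only on
$d,\mu,\lambda$ and $P$, with the following property. If $U_0$ belongs to
the Schwartz class $\mathcal S(\R)$ and $\rho_0>0$, then the global smooth
solution of \eqref{1D} satisfies
\begin{equation}\label{decay1}
\limsup_{t\to\infty}\ t^{\frac14}\|U(t)\|_{H^N(\R)}
\le\mathcal C(|\fm|)\,|\fm| .
\end{equation}
\end{thm}

\begin{rmk}
(1) When $\fm\ne0$, the rate $t^{-1/4}$ is that of the linearized system.

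\noindent(2) The proof reduces \eqref{1D} to viscous Hamilton--Jacobi
equations for corrected primitives of $V$, and then applies the Cole--Hopf
transformation. C.~Amick, J.~Bona and M.~Schonbek \cite{ABS} used this
transformation to obtain the decay of large solutions of scalar equations
such as the Korteweg--de Vries--Burgers equation. The weakness of the
interaction between waves of different speeds is a basic principle of
\cite{Kaw,LiZe}. Here we have to exploit it before any rate of decay is
known.
\end{rmk}

Theorem \ref{th1} says that a large solution ends up being as small as its
conserved quantities. This leads to our main result.

\begin{thm}\label{th2}
Let $d\ge2$. There is a constant $c_0>0$, depending only on
$d,\mu,\lambda$ and $P$, with the following property. Let
$U_0\in\mathcal S(\R^d)$ vanish for large $|y|$. Assume that $\rho_0>0$
and that
\begin{equation}\label{mass}
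\Bigl\|\int_\R(\rho_0-1,\rho_0u_0)(x,\cdot)\,dx\Bigr\|_{H^N(\R^{d-1})}
\le c_0 .
\end{equation}
Then there are $\e_0>0$ and $K\ge1$ such that, for $0<\e\le\e_0$, the
system \eqref{CNS} with data \eqref{data} has a unique global smooth
solution. Written in the variables $(x,y)$, this solution $U^\e$ satisfies
\begin{equation}\label{decay2}
K^{-1}\le\rho^\e\le K,\qquad
\|U^\e(t)\|_{H^N(\R^d)}\le K(1+t)^{-\frac14}.
\end{equation}
As $\e\to0$, it converges in $L^\infty(\R^+;H^N(\R^d))$ to the solution of
\eqref{1D} with parameter $y$.
\end{thm}

\begin{rmk}
(1) Condition \eqref{mass} holds for
\[
\rho_0=1+\p_x\phi,\qquad \rho_0u_0=\p_x\chi,
\]
with any $\phi$ and $\chi$ in $C^\infty_c(\R^d)$ such that $\p_x\phi>-1$.
The density may thus range over any compact subinterval of $]0,\infty[$
containing $1$ in its interior. The Mach number is arbitrary, and the
energy of \eqref{data} is of order $\e^{1-d}$.

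\noindent(2) Any compactly supported profile with $\rho_0>0$ can be
modified far from its support so that $\fm=0$. One subtracts
$\fm(y)\chi(x)$ from $V_0$, where $\chi$ is a sufficiently flat bump
function with integral $1$.

\noindent(3) Condition \eqref{mass} plays the part of the $\dot H^{-1}$
assumption in \cite{CG,CPZ}, although it does not require $\fm$ to vanish.
The quantity $\fm$ is conserved by \eqref{1D} and is invariant under the
diffusive scaling $V\mapsto\ell V(\ell^2t,\ell x)$. It therefore does not
become small with time. We do not know whether Theorem \ref{th2} remains
true for large $\fm$.
\end{rmk}

The plan is as follows. Section 2 contains estimates for \eqref{Se} which
are uniform in $\e$. Theorem \ref{th1} is proved in Section 3 and Theorem
\ref{th2} in Section 4.

We close this section with some conventions. The letters $C$ and $c$
denote positive constants which depend only on $d,\mu,\lambda$ and $P$.
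Further dependence is shown by subscripts. The letter $K$ is used for
constants which may depend on the solution. A norm without subscript is
the $L^2$ norm. We use freely the Moser estimates for products and
compositions, and the commutator estimate (see \cite{Maj})
\begin{equation}\label{com}
\|[\p^\gamma,f]g\|\le C_n\bigl(\|\na f\|_{L^\infty}\|g\|_{H^{n-1}}
+\|\na f\|_{H^{n-1}}\|g\|_{L^\infty}\bigr),\qquad|\gamma|\le n .
\end{equation}

\section{Some estimates which are uniform in $\e$}

In this section $\e\in[0,1]$, and $U$ is a smooth solution of \eqref{Se}
on $\R\times Y$. Here $Y$ is either $\R^{d-1}$ or the torus
$\T^{d-1}=(\R/2\pi\mathbb Z)^{d-1}$ with its normalized measure. Solutions
of \eqref{1D} are included, as solutions on $\R\times\T^{d-1}$ which do
not depend on $y$. The Fourier variables are $(\xi,\eta)$, we set
$\zeta=(\xi,\e\eta)$, and $\Pi_\e$ is the Fourier projection on
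$\{|\zeta|\le1\}$.

With $q=\rho u$, the system \eqref{Se} reads
\begin{equation}\label{cons}
\p_ta+\dive_\e q=0,\qquad
\p_tq+\na_\e a-\cA_\e q=-\dive_\e Q-\cA_\e(au),
\end{equation}
where $Q=\rho u\otimes u+(P(\rho)-P(1)-a)\,\mathrm{Id}$. The map
$G(U):=(Q,au)$ is smooth on $\{a>-1\}$ and vanishes to second order at
$U=0$.

We also need the linear system for $\dot U=(\dot a,\dot u)$
\begin{equation}\label{lin}
\left\{\begin{array}{l}
\p_t\dot a+u\cdot\na_\e\dot a+\rho\dive_\e\dot u=F^a,\\
\p_t\dot u+u\cdot\na_\e\dot u+\mathsf p(\rho)\na_\e\dot a
-\rho^{-1}\cA_\e\dot u=F^u,
\end{array}\right.
\qquad\mathsf p(\rho)=\frac{P'(\rho)}\rho .
\end{equation}
The solution $U$ itself satisfies \eqref{lin} with $F=(F^a,F^u)=0$.
Multiply the two equations by $\mathsf p(\rho)\dot a$ and $\rho\dot u$.
The coupling terms add up to $P'(\rho)\dive_\e(\dot a\dot u)$. Hence, if
$K^{-1}\le\rho\le K$,
\begin{equation}\label{basic}
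\frac12\frac d{dt}\int\bigl(\mathsf p(\rho)\dot a^2+\rho|\dot u|^2\bigr)
+\min(\mu,\nu)\|\na_\e\dot u\|^2
\le C_K\bigl(\|\na U\|_{L^\infty}\|\dot U\|+\|F\|\bigr)\|\dot U\| .
\end{equation}

The first lemma is a version of the energy method of \cite{MN,Kaw}.

\begin{lem}\label{energy}
Let $\theta=\|U\|_{W^{2,\infty}}$ and
$\cE_n=\sum_{|\gamma|\le n}\int\bigl(\mathsf p(\rho)|\p^\gamma a|^2
+\rho|\p^\gamma u|^2\bigr)$.

\noindent{\rm(i)} If $K^{-1}\le\rho\le K$, then
\[
\cE_n'+c\|\na_\e u\|_{H^n}^2
\le C_{K,n}(\theta+\theta^2)\|U\|_{H^n}^2 .
\]
{\rm(ii)} There is $\delta_0\in\,]0,1/2]$ such that, if
$\theta\le\delta_0$ on $[t_1,t]$, then
\[
\|U(t)\|_{H^N}^2\le Ce^{-c(t-t_1)}\|U(t_1)\|_{H^N}^2
+C\int_{t_1}^te^{-c(t-t')}\|\Pi_\e V(t')\|_{H^N}^2\,dt' .
\]
\end{lem}

\begin{proof}
The derivative $\p^\gamma U$ solves \eqref{lin}. Its source is made of the
commutators of $\p^\gamma$ with $u,\rho$ and $\mathsf p(\rho)$ applied to
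$\na_\e U$, and of $[\p^\gamma,\rho^{-1}]\cA_\e u$. Since $\e\le1$, we have
$\|\cA_\e u\|_{H^{n-1}}\le C\|\na_\e u\|_{H^n}$. Thus \eqref{com} gives
\[
\|F\|\le C_{K,n}\,\theta\bigl(\|U\|_{H^n}+\|\na_\e u\|_{H^n}\bigr),
\]
and (i) follows from \eqref{basic}.

For (ii), set $E=\|U\|_{H^N}$, $D=\|\na_\e u\|_{H^N}$ and
$\Lambda=(1-\Delta_\e)^{1/2}$. Let
$I=(q\,|\,\na_\e\Lambda^{-2}a)_{H^N}$, so that $|I|\le CE^2$. By
\eqref{cons},
\[
I'+\|\na_\e\Lambda^{-1}a\|_{H^N}^2
=(\cA_\e u-\dive_\e Q\,|\,\na_\e\Lambda^{-2}a)_{H^N}
+\|\Lambda^{-1}\dive_\e q\|_{H^N}^2 .
\]
The operator $\Lambda^{-1}\na_\e$ has norm at most $1$ on $H^N$, and
$\|G(U)\|_{H^N}\le C\theta E$. Therefore
\[
I'+\tfrac12\|\na_\e\Lambda^{-1}a\|_{H^N}^2\le C(D^2+\theta^2E^2).
\]
Adding a small multiple of $I$ to $\cE_N$, we obtain a functional $\cE$
which is equivalent to $E^2$ and satisfies
\[
\cE'+c\bigl(D^2+\|\na_\e\Lambda^{-1}a\|_{H^N}^2\bigr)\le C\theta E^2 .
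\]
The dissipation controls $\|(1-\Pi_\e)U\|_{H^N}^2$, and
$\|\Pi_\e U\|_{H^N}\le\|\Pi_\e V\|_{H^N}+C\theta E$. For small $\delta_0$
we get $\cE'+c\cE\le C\|\Pi_\e V\|_{H^N}^2$, which gives (ii).
\end{proof}

The nonlinear terms will be measured in the anisotropic norm
\[
\|f\|_*=\sup_{\xi\in\R}\|(\mathcal F_xf)(\xi,\cdot)\|_{H^N(Y)},
\]
where $\mathcal F_x$ is the Fourier transform in $x$.

\begin{lem}\label{product}
If $K^{-1}\le\rho\le K$ and $\|U\|_{H^N}\le K$, then
\begin{equation}\label{G1}
\|G(U)\|_*\le C_K\|U\|_{H^N}^2 .
\end{equation}
If in addition $Y=\R^{d-1}$, then
\begin{equation}\label{G2}
\|G(U)\|_*\le C\|U\|_{L^\infty_y(L^2_x)}\|U\|_{H^N}+C_K\|U\|_{H^N}^3 .
\end{equation}
\end{lem}

\begin{proof}
Write $G(U)=\sum U_iU_jg_{ij}(U)$ with smooth $g_{ij}$. Since $H^N(Y)$ is
an algebra,
\[
\|fg\|_*\le\|fg\|_{L^1_x(H^N_y)}\le C\|f\|_{H^N}\|g\|_{H^N}.
\]
Taking $f=U_i$ and $g=U_jg_{ij}(U)$ gives \eqref{G1}. Taking instead
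$g=U_j(g_{ij}(U)-g_{ij}(0))$ gives the last term of \eqref{G2}.

It remains to bound $\p_y^\gamma(U_iU_j)$ in $L^2_y(L^1_x)$ for
$n=|\gamma|\le N$. This follows from the Leibniz formula, H\"older's
inequality and the Gagliardo--Nirenberg inequality
\[
\|\na_y^kU\|_{L_y^{2n/k}(L^2_x)}
\le C\|U\|_{L^\infty_y(L^2_x)}^{1-k/n}\|\na_y^nU\|^{k/n},
\qquad0<k<n .
\]
The usual proof of the latter, by integration by parts, applies to
functions with values in a Hilbert space.
\end{proof}

\begin{lem}\label{low}
For $t\ge1$,
\begin{align*}
\|\Pi_\e V(t)\|_{H^N}\le{}&C\|\fm\|_{H^N(Y)}\,t^{-\frac14}
+C\|xV_0\|_{L^1_x(H^N_y)}\,t^{-\frac34}\\
&+C\int_0^t(1+t-t')^{-\frac34}\|G(U(t'))\|_*\,dt' .
\end{align*}
\end{lem}

\begin{proof}
Let $|\zeta|\le1$. For the linear part of \eqref{cons}, we have
\begin{align*}
\p_t\bigl(|\hat a|^2+|\hat q|^2\bigr)&\le-c|\zeta|^2|\hat q|^2,\\
\p_t\,\mathrm{Re}\bigl(\overline{\hat q}\cdot i\zeta\hat a\bigr)
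&\le-\tfrac12|\zeta|^2|\hat a|^2+C|\zeta|^2|\hat q|^2 .
\end{align*}
So the symbol of the semigroup is bounded by $Ce^{-ct|\zeta|^2}$, and
\[
|\widehat V(t)|\le Ce^{-ct\xi^2}|\widehat V_0|
+C\int_0^t(1+t-t')^{-\frac12}e^{-c(t-t')\xi^2}
\,|\widehat{G(U)}(t')|\,dt' .
\]
We take the $H^N(Y)$ norm for fixed $\xi$, and then the $L^2$ norm over
$|\xi|\le1$. For the first term we use
\[
\|(\mathcal F_xV_0)(\xi,\cdot)\|_{H^N(Y)}
\le\|\fm\|_{H^N(Y)}+|\xi|\,\|xV_0\|_{L^1_x(H^N_y)} .\qedhere
\]
\end{proof}

The next lemma allows the solution to be large on an initial interval
$[0,T_0]$.

\begin{lem}\label{trap}
There are constants $\delta_1>0$ and $C_1\ge1$ with the following
property. Let $0<\delta\le\delta_1$, $T_0\ge1$, $B>0$ and
$T_1=\max(4T_0,2B^2\delta^{-2})$. Let $U$ be smooth on $[0,T^*[$ with
$T^*>T_1$, and assume that
\begin{gather}
\|\fm\|_{H^N(Y)}\le\delta,\qquad
\|xV_0\|_{L^1_x(H^N_y)}+\int_0^{T_0}\|G(U)\|_*\,dt\le B,\label{H1}\\
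\|U(t)\|_{H^N}\le\delta t^{-\frac14}\quad\text{on }[T_0,T_1].\label{H2}
\end{gather}
Then $\|U(t)\|_{H^N}\le C_1\delta t^{-1/4}$ and $|a|\le1/2$ on
$[T_0,T^*[$.
\end{lem}

\begin{proof}
Suppose that $\|U(t)\|_{H^N}\le2C_1\delta t^{-1/4}$ on $[T_0,T]$ for some
$T\ge T_1$. If $C_1\delta_1$ is small enough, then $\theta\le\delta_0$ on
this interval, and \eqref{G1} holds there with $K=2$. For
$t\in[T_1/2,T]$, Lemma \ref{low} gives
\[
\|\Pi_\e V(t)\|_{H^N}
\le C\bigl(\delta+Bt^{-\frac12}+C_1^2\delta^2\bigr)t^{-\frac14}
\le C\delta t^{-\frac14},
\]
provided that $C_1^2\delta_1\le1$. Lemma \ref{energy}(ii) with
$t_1=T_1/2$ then gives $\|U(t)\|_{H^N}\le C'\delta t^{-1/4}$ on
$[T_1/2,T]$, where $C'$ does not depend on $C_1$. We choose first
$C_1=\max(1,C')$ and then $\delta_1$. The lemma follows by continuity.
\end{proof}

\section{The proof of Theorem \ref{th1}}

In this section $U$ denotes the solution of \eqref{1D} with data as in
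Theorem \ref{th1}. The following bounds go back to Kanel' \cite{Kan}. We
give the proof since we need them at all orders.

\begin{lem}\label{kanel}
The solution is global, and $\rho$ stays between two positive constants.
For every $k$,
\[
U\in L^\infty(\R^+;H^k),\qquad U_x\in L^2(\R^+;H^k),\qquad
\lim_{t\to\infty}\|U(t)\|_{W^{k,\infty}}=0 .
\]
The upper and lower bounds are uniform when $U_0$ is bounded in
$\mathcal S$ and $\rho_0$ is bounded away from zero. Moreover, there is a
nonincreasing function $\cL(t)$ such that, whenever
$\|U(t)\|_{L^\infty}\le1/2$,
\begin{equation}\label{lyap}
c\|V\|^2\le\cL\le C\|V\|_{H^1}^2,\qquad\cL'\le-c\|V_x\|^2 .
\end{equation}
\end{lem}

\begin{proof}
The effective velocity $\mathsf v=v+\nu\rho_x/\rho^2$ satisfies
\begin{equation}\label{eff}
\mathsf v_t+v\mathsf v_x=-\rho^{-1}P(\rho)_x
=-\mathsf d(\rho)(\mathsf v-v),\qquad
\mathsf d(\rho)=\rho P'(\rho)/\nu .
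\end{equation}
Let $H(\rho)=\rho\int_1^\rho(P(z)-P(1))z^{-2}dz$ and
$\cL=\int\bigl(\frac12\rho|u|^2+\frac12\rho\mathsf v^2+2H(\rho)\bigr)$.
The energy identities for $u$ and $\mathsf v$ give
\[
\cL'+\nu\|v_x\|^2+\mu\|w_x\|^2+\nu\int P'(\rho)\rho^{-2}\rho_x^2=0,
\]
which implies \eqref{lyap}. Set
$\Theta(\rho)=\int_1^\rho H(z)^{1/2}z^{-3/2}dz$. Then
\[
|\Theta(\rho)|\le\|H(\rho)^{1/2}\|\,\|\rho^{-3/2}\rho_x\|\le C\cL(0).
\]
The function $H$ is strictly convex and has its minimum $0$ at $\rho=1$.
Hence $|\Theta|$ tends to infinity at $0$ and at $\infty$, and $\rho$ is
bounded above and below. We have proved the case $k=1$ of the property
\[
(P_k)\qquad a\in L^\infty(H^k),\qquad u\in L^\infty(H^{k-1}),\qquad
U_x\in L^2(H^{k-1}).
\]

Assume $(P_k)$. Apply $\p_x^{k-1}$ to
\[
u_t-\rho^{-1}(\nu v_{xx},\mu w_{xx})=-vu_x-(\mathsf p(\rho)a_x,0)
\]
and multiply by $-\p_x^{k+1}u$. Since $H^1\subset L^\infty$, we get
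\[
\frac d{dt}\|\p_x^ku\|^2+K^{-1}\|\p_x^{k+1}u\|^2
\le K\|U_x\|_{H^{k-1}}^2\bigl(1+\|\p_x^ku\|^2\bigr).
\]
By Gronwall's lemma, $u\in L^\infty(H^k)$ and $u_x\in L^2(H^k)$.

Next apply $\p_x^k$ to \eqref{eff}. The commutators satisfy
\begin{align*}
\|[\p_x^k,v]\mathsf v_x\|&\le K\|v_x\|_{H^k}\|\mathsf v\|_{H^k},\\
\|[\p_x^k,\mathsf d(\rho)](\mathsf v-v)\|
&\le K\|a_x\|_{H^{k-1}}\|\mathsf v-v\|_{H^k}.
\end{align*}
Since $\mathsf d(\rho)$ is bounded below, it follows that
\[
\frac d{dt}\|\p_x^k\mathsf v\|^2+K^{-1}\|\p_x^k\mathsf v\|^2
\le K\bigl(\|v_x\|_{H^k}^2+\|a_x\|_{H^{k-1}}^2\bigr)
\bigl(1+\|\p_x^k\mathsf v\|^2\bigr).
\]
Gronwall's lemma and the relation $\mathsf v-v=-\nu(\rho^{-1})_x$ give
$(P_{k+1})$. In particular the solution is global.

Finally, $\|U_x\|_{H^k}^2$ is integrable in time and has a bounded
derivative, so it tends to zero. Together with
$\|U\|_{L^\infty}^2\le2\|U\|\,\|U_x\|$, this completes the proof.
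\end{proof}

Write \eqref{1D} as $V_t+J_x=0$, where the flux $J$ is continuous in time
with values in every $H^k$. We define
\[
\Phi(t,x)=\int_{-\infty}^xV_0\,dx_1-\int_0^tJ(t',x)\,dt',\qquad
M(t)=\|\Phi(t)\|_{L^\infty}.
\]
Then $\Phi_x=V$, and $\Phi(t)-\fm\mathbf 1_{x>0}$ belongs to $L^2$ and
tends to zero at infinity. We shall use the inequalities
\begin{equation}\label{GN}
\|V\|_{L^4}^2\le CM\|V_x\|,\qquad\|V\|_{L^\infty}^3\le CM\|V_x\|^2 .
\end{equation}
The first follows by integrating $|V|^2V\cdot\Phi_x$ by parts. The second
follows by optimizing in $h$ the bound $|V|\le2M/h+h^{1/2}\|V_x\|$.

Let
\[
\omega=|V|+|V_x|^{1/2}.
\]
The symbol $O_k$ stands for a smooth function bounded by $C\omega^k$. By
Lemma \ref{kanel}, $\|\omega(t)\|_{L^\infty}\to0$. From now on
$t\ge t_*$, where $t_*\ge1$ is so large that $\omega$ is below a small
constant $c$. In particular \eqref{lyap} holds. By \eqref{GN},
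\begin{equation}\label{om}
\|\omega^2\|\le C(1+M)\|V_x\| .
\end{equation}

Let us now separate the waves. We write $\Phi=(A,A_1,W)$ and set
\[
R=A_1+A,\quad S=A_1-A,\quad r=R_x=\rho v+a,\quad s=S_x=\rho v-a .
\]
Then $|\Phi|^2=\frac12(R^2+S^2)+|W|^2$, and
\begin{equation}\label{RS}
R_t+R_x=\cN,\qquad S_t-S_x=\cN,\qquad
W_t+vW_x-\mu W_{xx}=-\mu(aw)_x,
\end{equation}
where $\cN=\nu v_x-\rho v^2-(P(\rho)-P(1)-a)$. With
$\alpha=(2+P''(1))/8$ and $\beta=(2-P''(1))/8$, Taylor's formula gives
\begin{equation}\label{N}
\cN=\frac\nu2(r_x+s_x)-\alpha(r^2+s^2)-2\beta rs+O_3 .
\end{equation}
In the equation for $R$, the terms $s_x$, $s^2$ and $rs$ are not expected
to be integrable in time. We remove the first two by correctors:
\[
\widetilde R=R-\frac\nu4s+\frac\alpha2\int_{-\infty}^xs^2,\qquad
\widetilde S=S+\frac\nu4r-\frac\alpha2\int_{-\infty}^xr^2 .
\]
The third is removed by a change of the space variable. We consider the
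$d+1$ scalar functions $\Psi$ of the following table.
\[
\begin{array}{c|c|c|c|c}
\Psi&p&b&X(t,x)&(\nu_0,\alpha_0)\\ \hline
\widetilde R&r&1+2\beta s&x-t-\beta S&(\nu/2,\alpha)\\
\widetilde S&s&-1+2\beta r&x+t+\beta R&(\nu/2,\alpha)\\
W^j&\rho w^j&v&x+A&(\mu,0)
\end{array}
\]
In each case $\frac12\le X_x\le2$, so we may define $\psi$ by
$\psi(t,X(t,x))=\Psi(t,x)$. Norms computed in $x$ and in $X$ are
equivalent.

\begin{lem}\label{HJ}
For each line of the table, $\psi_X=p+O_2$ and
\begin{equation}\label{hj}
\psi_t-\nu_0\psi_{XX}+\alpha_0\psi_X^2=g_0+\p_Xg_2+g_3,
\end{equation}
where $g_2=O_2$, $g_3=O_3$ and
\begin{equation}\label{g0}
\|g_0\|_{L^\infty}+\|\p_Xg_0\|_{L^1}\le C(1+M)\|V_x\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Since $s_t-s_x=\cN_x$, we have $(\p_t+\p_x)s=2s_x+\cN_x$ and
\[
(\p_t+\p_x)\int_{-\infty}^xs^2=2s^2+2s\cN-2\int_{-\infty}^xs_x\cN .
\]
Using \eqref{N} and $\cN=O_2$, we obtain
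\[
(\p_t+\p_x)\widetilde R=\frac\nu2r_x-\alpha r^2-2\beta rs
+g_0+\p_xO_2+O_3,\qquad g_0=-\alpha\int_{-\infty}^xs_x\cN .
\]
The bound \eqref{g0} follows from \eqref{om}. As $\widetilde R_x=r+O_2$,
the function $\Psi=\widetilde R$ satisfies
\begin{equation}\label{hjx}
\Psi_x=p+O_2,\qquad
\Psi_t+b\Psi_x-\nu_0\Psi_{xx}+\alpha_0\Psi_x^2=g_0+\p_xO_2+O_3 .
\end{equation}
The same computation, starting from $r_t+r_x=\cN_x$, gives \eqref{hjx} for
$\widetilde S$ with $g_0=\alpha\int_{-\infty}^xr_x\cN$. For $W^j$ it
follows from \eqref{RS}, with $g_0=0$.

In all three cases,
\[
X_t+bX_x=O_2,\qquad X_x=1+O_1,\qquad X_{xx}=O_2 .
\]
Indeed $X_t+bX_x$ is equal to $-\beta\cN-2\beta^2s^2$, to
$\beta\cN+2\beta^2r^2$ and to $0$ respectively. Hence
$\Psi_t+b\Psi_x=\psi_t+O_3$ and $\Psi_x^2=\psi_X^2+O_3$. Moreover, if
$f=O_1$, then
\[
\p_xf=\p_X(X_xf)-X_x^{-1}X_{xx}f=\p_X(X_xf)+O_3 .
\]
This gives $\Psi_{xx}=\psi_{XX}+\p_XO_2+O_3$ and
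$\p_xO_2=\p_XO_2+O_3$. Thus \eqref{hjx} becomes \eqref{hj}.
\end{proof}

If $z=F(\psi)$ with $F$ smooth, then \eqref{hj} gives
\begin{equation}\label{Feq}
\begin{split}
z_t-\nu_0z_{XX}={}&-(\nu_0F''+\alpha_0F')\psi_X^2+F'g_0\\
&+\p_X(F'g_2)+F'g_3-F''\psi_Xg_2 .
\end{split}
\end{equation}
We use this identity twice. The first use is a substitute for the maximum
principle.

\begin{lem}\label{max}
The function $M$ is bounded. If $\cL(t)\to0$, then
$\limsup_{t\to\infty}M(t)\le|\fm|$.
\end{lem}

\begin{proof}
Let $\sigma=1+2|\alpha|/\nu$ and $z=e^{\pm\sigma\psi}$. The first term on
the right of \eqref{Feq} is then nonpositive. Let $\Gamma_\tau$ be the
kernel of $e^{\tau\nu_0\p_X^2}$. Fix $T\ge t_0\ge t_*$ and $\ell\ge1$, and
put $\tau=T-t+\ell^2$. For $t_0\le t\le T$,
\[
\p_t(\Gamma_\tau*z)\le C\|z\|_{L^\infty}\bigl(\|g_0\|_{L^\infty}
+|\p_X\Gamma_\tau|*\omega^2+\Gamma_\tau*\omega^3\bigr).
\]
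By H\"older's inequality,
\begin{align*}
|\p_X\Gamma_\tau|*\omega^2&\le C\bigl(\tau^{-\frac12}\|V\|_{L^\infty}^2
+\tau^{-\frac34}\|V_x\|\bigr),\\
\Gamma_\tau*\omega^3&\le C\bigl(\|V\|_{L^\infty}^3
+\tau^{-\frac38}\|V_x\|^{\frac32}\bigr).
\end{align*}
By Young's inequality and \eqref{GN}, both are at most
$C\tau^{-3/2}+C(1+M)\|V_x\|^2$. At time $T$, Jensen's inequality and
$|\psi_X|\le C\omega$ give
\[
\Gamma_{\ell^2}*z(T)\ge z(T)\exp\bigl(-C\ell\|\omega(T)\|_{L^\infty}\bigr).
\]
Integrating in time, we find
\begin{equation}\label{star}
\begin{split}
e^{-C\ell\|\omega(T)\|_{L^\infty}}\|z(T)\|_{L^\infty}
\le{}&\|\Gamma_{T-t_0+\ell^2}*z(t_0)\|_{L^\infty}
+\frac C\ell\sup_{[t_0,T]}\|z\|_{L^\infty}\\
&+C\int_{t_0}^T\|z\|_{L^\infty}(1+M)\|V_x\|^2\,dt .
\end{split}
\end{equation}

Let $\cZ(T)$ be the supremum of $\|z(t)\|_{L^\infty}$ over
$t\in[t_0,T]$, over the $d+1$ functions $\psi$ and over both signs. Then
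$\cZ\ge1$. The correctors are bounded by
$C(\|\omega\|_{L^\infty}+\cL)$, so $M\le K(1+\log\cZ)$. We choose $\ell$
such that $C/\ell\le1/4$, and then $t_0$ such that the exponential in
\eqref{star} is at least $1/2$ for all $T\ge t_0$. This yields
\[
\cZ(T)\le4\cZ(t_0)+K\int_{t_0}^T\cZ\,(1+\log\cZ)\,\|V_x\|^2\,dt .
\]
Since $\|V_x\|^2$ is integrable, Osgood's lemma shows that $\cZ$ is
bounded. Hence $M$ is bounded.

Now assume that $\cL\to0$, and let $m_p$ be the integral of $p$ at time
$0$. The function $\psi(t_0)$ has limits at $\pm\infty$, of modulus at
most $|m_p|+C\cL(t_0)$. Letting $T\to\infty$ in \eqref{star}, we get
\[
\limsup_{T\to\infty}\|z(T)\|_{L^\infty}
\le e^{\sigma(|m_p|+C\cL(t_0))}+\frac K\ell
+K\int_{t_0}^\infty\|V_x\|^2dt,
\]
with $K$ independent of $\ell$ and $t_0$. We let both tend to infinity and
obtain $\limsup\|\psi\|_{L^\infty}\le|m_p|$. The correctors tend to zero
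uniformly, and
\[
\tfrac12(m_r^2+m_s^2)+\sum_jm_{\rho w^j}^2=|\fm|^2 .
\]
This proves the second assertion.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th1}]
Let $t_1\ge t_*$, and let $\oM$ be an upper bound for $1+M+\cL$ on
$[t_1,\infty[$. Set
\[
\iota(t_1)=\sup_{t\ge t_1}\|\omega\|_{L^\infty}
+\int_{t_1}^\infty\|V_x\|^2dt
+\Bigl(\int_{t_1}^\infty\|V_x\|^4dt\Bigr)^{\frac14}.
\]
By Lemma \ref{kanel}, $\iota(t_1)\to0$ as $t_1\to\infty$. We assume that
$\iota=\iota(t_1)\le1$.

We now use \eqref{Feq} with the Cole--Hopf function, defined by $F(0)=0$
and $F'(\psi)=e^{-\alpha_0\psi/\nu_0}$. The first term on the right of
\eqref{Feq} vanishes, and $F'(\psi)=1-\alpha_0z/\nu_0$ lies between
$C_{\oM}^{-1}$ and $C_{\oM}$. For $h\ge1$, let
$\delta_hf=f(\cdot+h)-f$. Recall that $\|\delta_hf\|$ is at most
$h^{1/2}$ times the total variation of $f$. By \eqref{g0} and \eqref{om},
\begin{gather*}
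\|\delta_h(F'g_0)\|\le C_{\oM}\|V_x\|^2\bigl(h^{\frac12}
+\|\delta_hz\|\bigr),\qquad\|F'g_2\|\le C_{\oM}\|V_x\|,\\
\|F'g_3-F''\psi_Xg_2\|\le C_{\oM}\,\iota\,\|V_x\| .
\end{gather*}
Duhamel's formula therefore gives
\begin{align*}
\|\delta_hz(t)\|\le\|\delta_hz(t_1)\|
+C_{\oM}\int_{t_1}^t\Bigl(&\|V_x\|^2\bigl(h^{\frac12}+\|\delta_hz\|\bigr)\\
&+\bigl((t-t')^{-\frac12}+\iota\bigr)\|V_x\|\Bigr)dt' .
\end{align*}
By H\"older's inequality,
$\int_{t_1}^t(t-t')^{-1/2}\|V_x\|\,dt'\le C\iota t^{1/4}$. The function
$\psi(t_1)$ is the sum of a function in $L^2$ and of a function of total
variation at most $C(|\fm|+\cL(t_1))$. Since $\delta_hz$ and
$\delta_h\psi$ are comparable, Gronwall's lemma yields
\begin{equation}\label{incr}
\|\delta_h\psi(t)\|\le C_{\oM}\Bigl(\bigl(|\fm|+\cL(t_1)+\iota\bigr)
h^{\frac12}+\iota\,t^{\frac14}
+\iota\int_{t_1}^t\|V_x\|\,dt'\Bigr)+K_{t_1},
\end{equation}
where $K_{t_1}$ does not depend on $t$ or $h$.

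We conclude by a variant of the Fourier splitting method of M.~Schonbek
\cite{Sch}. The function $h^{-1}\delta_h\psi$ is the mean value of
$\psi_X=p+O_2$ over an interval of length $h$. Hence
\[
\|p\|\le C\bigl(h^{-1}\|\delta_h\psi\|+h\|V_x\|+\|\omega^2\|\bigr).
\]
The $d+1$ functions $p$ determine $V$ linearly. So \eqref{lyap} and
\eqref{om} give
\[
\cL\le C_{\oM}\Bigl(h^{-2}\sum_\psi\|\delta_h\psi\|^2
+h^2\|V_x\|^2\Bigr).
\]
At time $t$ we choose $h^2=ct/C_{\oM}$, so that the last term is at most
$-t\cL'$. We have $h\ge1$ if $t_1$ is large. With \eqref{incr} we arrive
at
\begin{equation}\label{split}
(t\cL)'\le C_{\oM}\,t^{-\frac12}\Bigl(|\fm|+\cL(t_1)+\iota
+\iota\,t^{-\frac14}\int_{t_1}^t\|V_x\|\,dt'+K_{t_1}t^{-\frac14}\Bigr)^2 .
\end{equation}

By Lemma \ref{max}, we can first take for $\oM$ a bound which is valid on
the whole of $[t_*,\infty[$. Let
$\mathcal Y(t)=\sup_{t_1\le\tau\le t}\tau^{1/2}\cL(\tau)$. By
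\eqref{lyap}, we have
$\int_\tau^{2\tau}\|V_x\|\,dt'\le C(\tau\cL(\tau))^{1/2}$. Summing over
dyadic intervals gives
\[
\int_{t_1}^t\|V_x\|\,dt'\le C\,\mathcal Y(t)^{\frac12}t^{\frac14}.
\]
Integrating \eqref{split}, we find
$\mathcal Y(t)\le K_{t_1}+C_{\oM}\iota^2\mathcal Y(t)$. If $t_1$ is large
enough, this shows that $\mathcal Y$ is bounded. Thus
\begin{equation}\label{first}
\cL(t)\le Kt^{-\frac12}\quad\text{and}\quad
\int_0^t\|V_x\|\,dt'\le Kt^{\frac14}\qquad\text{for }t\ge1 .
\end{equation}

The second part of Lemma \ref{max} now allows us to take $\oM=2+|\fm|$ for
all large $t_1$. We insert \eqref{first} in \eqref{split} and integrate.
Letting first $t\to\infty$ and then $t_1\to\infty$, we obtain
\[
\limsup_{t\to\infty}\ t^{\frac12}\cL(t)\le C_{2+|\fm|}\,|\fm|^2 .
\]
Finally, $\|\Pi_0V\|_{H^N}^2\le C\cL$ and $\|U\|_{W^{2,\infty}}\to0$.
Lemma \ref{energy}(ii) gives \eqref{decay1}.
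\end{proof}

\section{The proof of Theorem \ref{th2}}

\subsection{Outline of the proof}
The approximation is set up as in \cite{CG,CPZ}.

\smallskip
\noindent{\bf Step 1.} The approximate solution. For each $y$, let
$U^0(\cdot,\cdot,y)$ be the solution of \eqref{1D} with data
$U_0(\cdot,y)$. It vanishes when $|y|$ is large. Theorem \ref{th1} gives
its decay for each fixed $y$. We have to show that the whole family
decays, together with its derivatives in $y$, with a constant of the size
of $c_0$.

\smallskip
\noindent{\bf Step 2.} The error. We compare the maximal solution $U^\e$
of \eqref{Se} with $U^0$ on a long but fixed time interval. At the end of
this interval Lemma \ref{trap} applies to $U^\e$, and it controls the
solution for all later times.

\subsection{Technical lemmas}

\begin{lem}\label{finite}
The function $U^0$ is a global smooth solution of \eqref{Se} on $\R^d$
with $\e=0$. For every $T$, the lifespan of $U^\e$ exceeds $T$ when $\e$
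is small, and $U^\e\to U^0$ in $C([0,T];H^N(\R^d))$.
\end{lem}

\begin{proof}
The bounds of Lemma \ref{kanel} are uniform in $y$. In particular,
$K^{-1}\le\rho^0\le K$. The difference of two solutions of \eqref{1D}
solves \eqref{lin} with $\e=0$. Its source is linear in the difference,
with coefficients which are bounded together with their derivatives in
$x$. By \eqref{basic} and \eqref{com}, such a system propagates every
$H^k(\R)$ norm on $[0,T]$. We apply this to the difference quotients in
$y$ of $U^0$, and then successively to those of $\p_y^\gamma U^0$. At each
stage the additional sources contain only derivatives in $y$ which have
already been estimated. Since $U^0$ has compact support in $y$, the first
assertion follows.

Let $\dot U=U^\e-U^0$. Consider the maximal subinterval of $[0,T]$,
starting at $0$, on which $U^\e$ exists and
$\|\dot U\|_{W^{2,\infty}}\le1/(2K)$. On it, Lemma \ref{energy}(i) gives
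$\|U^\e\|_{H^{N+1}}\le K_T$, uniformly in $\e$. The function $U^0$
satisfies \eqref{Se} up to an error of size $K_T\e$ in $L^2$. Therefore
$\dot U$ solves \eqref{lin}, with the coefficients of $U^\e$ and with
\[
\|F\|\le K_T(\|\dot U\|+\e).
\]
By \eqref{basic}, $\|\dot U\|\le K_T\e$. By interpolation,
$\|\dot U\|_{H^N}\le K_T\e^{1/(N+1)}$. Since $H^N\subset W^{2,\infty}$,
for small $\e$ the subinterval is the whole of $[0,T]$, and $U^\e$
continues beyond $T$.
\end{proof}

\begin{lem}\label{family}
If $c_0$ is small enough, then
\[
\limsup_{t\to\infty}\ t^{\frac14}\|U^0(t)\|_{H^N(\R^d)}\le Cc_0 .
\]
\end{lem}

\begin{proof}
We first show that the left-hand side is finite. Fix $y_0$. By
\eqref{mass} and the Sobolev embedding, $|\fm(y_0)|\le Cc_0\le1$. By
Theorem \ref{th1}, there are a constant $C_2$ and a time $T_0\ge1$,
the latter depending on $y_0$, such that $\delta=C_2c_0$ satisfies
\[
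|\fm(y_0)|\le\frac\delta2,\qquad
\|U^0(t,\cdot,y_0)\|_{H^N(\R)}\le\frac\delta2\,t^{-\frac14}
\quad\text{for }t\ge T_0 .
\]
We take $c_0$ so small that $\delta\le\delta_1$. For $0<\kappa\le1$ and
$y\in\T^{d-1}$, set
\[
U_\kappa(t,x,y)=U^0\bigl(t,x,\,y_0+\kappa(\sin y_1,\dots,\sin y_{d-1})\bigr).
\]
This is a global smooth solution of \eqref{Se} on $\R\times\T^{d-1}$ with
$\e=0$. As $\kappa\to0$, it converges to $U^0(\cdot,\cdot,y_0)$ in
$C([0,T];H^N)$ for every $T$, and its vector $\fm$ converges to
$\fm(y_0)$ in $H^N(\T^{d-1})$.

By \eqref{G1}, the constant $B$ in \eqref{H1} can be chosen independently
of $\kappa$. This fixes $T_1$. For small $\kappa$, both \eqref{H1} and
\eqref{H2} hold, and Lemma \ref{trap} gives
\[
\|U_\kappa(t)\|_{H^N}\le C_1\delta t^{-\frac14}\quad\text{for }t\ge T_0 .
\]
The map $y\mapsto y_0+\kappa(\sin y_j)_j$ is a diffeomorphism from
$[-1,1]^{d-1}$ onto a neighborhood $\mathcal O$ of $y_0$. Using also the
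Sobolev embedding on the torus, we get for $t\ge T_0$
\[
\|U^0(t)\|_{H^N(\R\times\mathcal O)}\le K_\kappa t^{-\frac14},\qquad
\sup_{y\in\mathcal O}\|U^0(t,\cdot,y)\|_{L^2_x}\le Cc_0t^{-\frac14}.
\]
Finitely many such neighborhoods cover the support of $U^0$ in $y$. Hence
\[
L:=\limsup_{t\to\infty}t^{\frac14}\|U^0(t)\|_{H^N}<\infty,\qquad
\limsup_{t\to\infty}t^{\frac14}\|U^0(t)\|_{L^\infty_y(L^2_x)}\le Cc_0 .
\]

We now improve the bound on $L$. By \eqref{G2},
\[
\limsup_{t\to\infty}\ t^{\frac12}\|G(U^0(t))\|_*\le Cc_0L .
\]
Since $\|U^0(t)\|_{W^{2,\infty}}\to0$, Lemmas \ref{energy}(ii) and
\ref{low} give
\[
L\le C\limsup_{t\to\infty}t^{\frac14}\|\Pi_0V^0(t)\|_{H^N}
\le Cc_0+Cc_0L .
\]
If $Cc_0\le1/2$, then $L\le2Cc_0$.
\end{proof}

\subsection{End of the proof}
By Lemma \ref{family}, there are a constant $C_3\ge1$ and a time
$T_0\ge1$ such that $\delta=C_3c_0$ satisfies
\[
\|U^0(t)\|_{H^N}\le\frac\delta2\,t^{-\frac14}\quad\text{for }t\ge T_0 .
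\]
We fix $c_0$ so that Lemma \ref{family} applies and $\delta\le\delta_1$.
This choice does not depend on the profile.

By Lemma \ref{finite} on $[0,T_0]$ and by \eqref{G1}, the solution $U^\e$
satisfies \eqref{H1} with a constant $B$ which is the same for all small
$\e$. This determines $T_1$. We apply Lemma \ref{finite} again, now on
$[0,T_1]$, and find $\e_0>0$ such that, for $\e\le\e_0$, the lifespan
$T^*$ of $U^\e$ exceeds $T_1$ and \eqref{H2} holds. Lemma \ref{trap} then
gives
\[
\|U^\e(t)\|_{H^N}\le C_1\delta t^{-\frac14}\quad\text{and}\quad
\tfrac12\le\rho^\e\le\tfrac32\qquad\text{on }[T_0,T^*[ .
\]
Therefore $T^*=\infty$. Together with Lemma \ref{finite}, this proves
\eqref{decay2}.

The convergence $U^\e\to U^0$ holds on every bounded time interval, and
both functions are bounded in $H^N$ by $K(1+t)^{-1/4}$. It is therefore
uniform on $\R^+$. Uniqueness is part of the local theory. Returning to
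the variable $x'=y/\e$ completes the proof of Theorem \ref{th2}.\qed

\end{document}
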